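# Star-anti-Ramsey numbers of cliques and joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star-colouring is an edge-colouring in which every colour class is a star. Let $\mathrm{ar}^\star(n,H)$ be the largest number of colours in a star-colouring of $K_n$ with no rainbow copy of $H$. Lo, Markström, Mubayi, Staden, Stein and Weber proved that $\mathrm{ar}^\star(n,K_4)=2n-3$ and asked about larger cliques. We determine $\mathrm{ar}^\star(n,K_m)$ for all $n\ge m\ge3$. We also close the gap of a factor $16$ between their bounds for $K_5^-$, show that every rational in $[1,2]$ is the growth exponent of some star-anti-Ramsey number, and give a negative answer to their question on graphs of edge arboricity two.

## 1 Introduction

An edge-coloured graph is *rainbow* if no colour is repeated. Erdős, Simonovits and Sós [9] asked how many colours can appear on $K_n$ when a rainbow copy of a given graph $H$ is forbidden. This paper concerns that question for *star-colourings*, in which the edges of each colour form a star. For a graph $H$ containing a cycle, the *star-anti-Ramsey number* is
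$$\mathrm{ar}^\star(n,H):=\max\{s:\text{some star-colouring of }K_n\text{ has }s\text{ colours and no rainbow }H\}.$$
We write $K_m^-$ for $K_m$ minus an edge, $G_1+G_2$ for the join of two graphs, and $t_k(n)$ for the number of edges of the $k$-partite Turán graph on $n$ vertices.

### 1.1 Background

The *vertex arboricity* $\mathrm{va}(H)$ is the least number of induced forests partitioning $V(H)$. Work of Axenovich and Iverson [3] gives
$$\mathrm{ar}^\star(n,H)=\Big(1-\frac1{\mathrm{va}(H)-1}+o(1)\Big)\binom n2\qquad\text{when }\mathrm{va}(H)\ge3.$$
The function $\mathrm{ar}^\star$ was introduced by Lo, Markström, Mubayi, Staden, Stein and Weber [11], who concentrated on the case $\mathrm{va}(H)=2$. They call $r$ *star realisable* if $\mathrm{ar}^\star(n,H)=\Theta(n^r)$ for some graph $H$. Their results include the following.

**Theorem 1.1** ([11]).

1. For $n\ge4$, we have $\mathrm{ar}^\star(n,K_4)=2n-3$ and $\mathrm{ar}^\star(n,K_4^-)=\lfloor 3(n-1)/2\rfloor$.
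2. $(1+o(1))(n/2)^{3/2}\le \mathrm{ar}^\star(n,K_5^-)\le(16+o(1))(n/2)^{3/2}$.
3. The number $2-1/s$ is star realisable for every positive integer $s$.

They asked for the exact value for cliques on five or more vertices (Problem 8.1 of [11]) and for the set of star realisable numbers (Problem 1.9). They also asked whether $\mathrm{ar}^\star(n,H)$ is linear whenever $H$ has *edge arboricity* two, that is, contains a cycle and is a union of two forests (Problem 8.5). We know of no subsequent progress on these questions.

### 1.2 Results

Our first theorem settles the problem for every clique and every $n$. Let $\mathscr B_k(n)$ be the following colouring of $K_n$. Split the vertices into $k$ parts as equally as possible and order each part. An edge inside a part is coloured by its earlier end, and every other edge has a colour of its own.

**Theorem 1.2.** Let $k\ge1$.

1. For all $n\ge 2k+1$, we have $\mathrm{ar}^\star(n,K_{2k+1})=t_k(n)+n-k$. Moreover, $\mathscr B_k(n)$ is the only extremal colouring, up to renaming vertices and colours.
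2. For all $n\ge2k+2$, we have $\mathrm{ar}^\star(n,K_{2k+2})=t_k(n-1)+2n-k-2$.

The lower bounds are from [3, 11]. The case $k=1$ of part 2 is the result on $K_4$, which has the longest proof in [11]. Our argument does not use that result and gives a short new proof of it. The same argument handles the larger analogues of $K_4^-$.

**Theorem 1.3.** For all $k\ge2$ and $n\ge2k+2$, we have $\mathrm{ar}^\star(n,K_{2k+2}^-)=t_k(n)+n-k$.

Next we show that the lower bound in Theorem 1.1(2) is asymptotically tight.

**Theorem 1.4.** As $n\to\infty$, we have $\mathrm{ar}^\star(n,K_5^-)=(1+o(1))(n/2)^{3/2}$.

We then turn to joins. The graph $K_1+F$ usually has quadratic extremal number, but in star-colourings it obeys the polynomial upper bounds for $F$.

**Theorem 1.5.** If $\alpha>1$ and $\mathrm{ex}(n,F)=O(n^\alpha)$, then $\mathrm{ar}^\star(n,K_1+F)=O(n^\alpha)$.

Combining this with the graphs used in the recent solution of the rational exponents conjecture [1, 6], we extend Theorem 1.1(3) as follows.

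**Theorem 1.6.** Every rational $r\in[1,2]$ is star realisable.

Finally, we answer the question on edge arboricity.

**Theorem 1.7.** There is a graph $H$ of edge arboricity two with $\mathrm{ar}^\star(n,H)=\Omega(n^{3/2})$.

### 1.3 Organisation and notation

Section 2 collects the tools that we quote. Section 3 contains the lower bounds, including Theorem 1.7. Theorems 1.2 and 1.3 are proved in Section 4, Theorem 1.4 in Section 5, and Theorems 1.5 and 1.6 in Section 6. Section 7 lists some open problems.

In a star-colouring $\mathscr G$, a *star* means a colour class. A *centre* of a star is a vertex lying on all its edges, so a single-edge star has two centres. As in [11], $\circledast(v)$ is the number of stars centred at $v$. Deleting $v$ removes exactly $\circledast(v)$ colours.

To *orient* $\mathscr G$, choose one centre of each star and direct the edges of the star away from it. In the resulting tournament, **edges with different tails have different colours**.

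## 2 Preliminaries

### 2.1 Turán graphs

Let $N\ge k$ and $p:=\lceil N/k\rceil$. Let $\lambda\ge p$ be the number of vertices of the $k$-partite Turán graph on $N$ vertices which lie in parts of size $p$. These vertices have degree $N-p$ and the others have degree $N-p+1$. Hence
$$t_k(N)-t_k(N-1)=N-p\qquad\text{and}\qquad 2t_k(N)=N(N-p+1)-\lambda.\tag{2.1}$$

### 2.2 Rooted graphs

A *rooted graph* is a graph $F$ with a set $R\subsetneq V(F)$ of *roots*. Its *power* $F^\ell$ consists of $\ell$ copies of $F$ which agree on $R$ and are otherwise disjoint. Call $F$ *$\rho$-dense* if every set $S\subseteq V(F)\setminus R$ meets at least $\rho|S|$ edges.

The next two results are needed only for Theorem 1.6. The first is a form of the random algebraic construction of Bukh and Conlon [4].

**Theorem 2.1** (Spiro [13, Proposition 2.1]). Let $\rho\ge1$ be rational and let $\mathcal J$ be a finite family of $\rho$-dense rooted graphs. Then there is $\ell_0$ such that $\mathrm{ex}(n,\{J^{\ell_0}:J\in\mathcal J\})=\Omega(n^{2-1/\rho})$.

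The second was obtained by GPT-6 Astra, as reported in [1]. We use the account of Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan.

**Theorem 2.2** ([6, Sections 2.3 and 2.4]). For every rational $\rho\ge1$ there is a $\rho$-dense rooted graph $F$ such that $\mathrm{ex}(n,F^\ell)=O(n^{2-1/\rho})$ for every fixed $\ell$.

## 3 Lower bounds

All the colourings in this section are of types considered in [11, Section 3].

### 3.1 Special star-colourings

The *lexical colouring* of an ordered clique colours each edge by its earlier end. It has no rainbow cycle, since a colour repeats at the first vertex of any cycle. Conversely, a star-coloured clique with no rainbow triangle is lexical [11, Lemma 3.3].

The colouring $\mathscr B_k(n)$ has $t_k(n)+n-k$ colours, and a rainbow clique has at most two vertices in each part. So it has no rainbow $K_{2k+1}$, and hence no rainbow $K_{2k+2}^-$. Adding a vertex to $\mathscr B_k(n-1)$, with a new colour on each new edge, gives $t_k(n-1)+2n-k-2$ colours and no rainbow $K_{2k+2}$. This proves the lower bounds in Theorems 1.2 and 1.3.

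### 3.2 Modified colourings

Given a graph $L\subseteq K_n$, start from a lexical colouring and give each edge of $L$ a new colour of its own. This *$L$-modified colouring* is a star-colouring with at least $e(L)$ colours. In any rainbow subgraph, the edges outside $L$ form a forest.

Incidence graphs of projective planes give bipartite $C_4$-free graphs $L$ with $(1+o(1))(n/2)^{3/2}$ edges [12]. For such $L$, a rainbow $K_5^-$ would have at least $9-4=5$ edges in $L$. These would contain a cycle of length at most five, which is impossible. This recovers the lower bound in Theorem 1.4.

*Proof of Theorem 1.7.* Let $H$ consist of a central $K_4$ and three further copies of $K_4$, each attached at a different vertex of the central one and otherwise disjoint. Each of the four blocks is a union of two paths, so $H$ has edge arboricity two.

Take $L$ as above, with parts $A$ and $B$, and use the $L$-modified colouring in which $A$ precedes $B$. Consider a rainbow $K_4$. At most three of its edges lie in $L$. Each of its other edges is coloured by one of its first three vertices, so all three of these colours occur. Neither $A$ nor $B$ spans a rainbow triangle, so exactly two of its vertices lie in $A$. Thus every rainbow $K_4$ has two vertices in $A$ and uses the colours of both.

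In a rainbow copy of $H$, one of the two vertices of the central block in $A$ also belongs to another block. Its colour then appears in both blocks, a contradiction. ∎

### 3.3 Powers of rooted graphs

**Lemma 3.1.** Let $\rho\ge1$ be rational and let $F$ be a $\rho$-dense rooted graph. If $\ell$ is sufficiently large, then $\mathrm{ar}^\star(n,K_1+F^\ell)=\Omega(n^{2-1/\rho})$.

*Proof.* Let $I$ be the set of non-roots of $F$. Let $F_0:=K_1+F$, whose root set $R_0$ consists of the old roots and the new vertex. Then $K_1+F^\ell=F_0^\ell$, and at least $(\rho+1)|I|$ edges of $F_0$ meet $I$.

Let $\mathcal J$ be the family of $\rho$-dense subgraphs of $F_0$ with root set $R_0$. By Theorem 2.1, for some $\ell_0$ there is a graph $L$ with $\Omega(n^{2-1/\rho})$ edges and no $J^{\ell_0}$ with $J\in\mathcal J$. Let $\ell\ge|R_0|+\ell_0|\mathcal J|$, and suppose that the $L$-modified colouring has a rainbow $F_0^\ell$. Its edges outside $L$ form a forest $\Phi$.

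Fewer than $|R_0|$ of the copies of $F_0$ have more than $|I|$ edges of $\Phi$ meeting their non-roots. Indeed, $|R_0|$ such copies would contain at least $|R_0|(|I|+1)$ edges of $\Phi$ on the same number of vertices.

In any other copy, let $J'$ be the graph formed by the edges of $L$ that meet its non-roots. Then $e(J')\ge\rho|I|$. Choose a minimal non-empty $S\subseteq I$ for which $J:=J'[S\cup R_0]$ has at least $\rho|S|$ edges. For non-empty $S'\subseteq S$, minimality shows that at most $\rho|S\setminus S'|$ edges of $J$ avoid $S'$. So at least $\rho|S'|$ edges meet $S'$, and $J\in\mathcal J$.

Some $\ell_0$ copies yield the same $J$. Hence $L$ contains $J^{\ell_0}$, a contradiction. ∎

## 4 Cliques: proof of Theorems 1.2 and 1.3

As in Dirac's extension of Turán's theorem [7], we delete a vertex of small degree, with $\circledast(v)$ in the role of the degree. Two observations make this work. Almost every vertex is the centre of a star with at least two edges, and the number of colours can be lowered one at a time.

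### 4.1 The upper bounds

**Lemma 4.1.** If a star-colouring of $K_n$ has $s$ colours and no rainbow $K_h$, then
$$\sum_v\circledast(v)\le 2s-n+h-1.$$

*Proof.* Let $s'$ be the number of stars with at least two edges. These have one centre and the others have two, so $\sum_v\circledast(v)=2s-s'$. Deleting the centres of these $s'$ stars leaves a rainbow clique. Hence $n-s'\le h-1$. ∎

**Lemma 4.2.** Let $H$ be an $h$-vertex graph containing a cycle. Let $a\ge n-1$ and $b\ge\mathrm{ar}^\star(n-1,H)$ be integers with
$$n(a-b+2)>2a+h+1.\tag{4.1}$$
Then $\mathrm{ar}^\star(n,H)\le a$.

*Proof.* Suppose that a star-colouring of $K_n$ has more than $a$ colours and no rainbow $H$. While there are more than $n$ colours, two stars have a common centre, and we may merge them. This gives a star-colouring with one colour fewer and no new rainbow subgraph. We may therefore assume that there are exactly $a+1$ colours.

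Deleting a vertex leaves at most $b$ colours, so $\circledast(v)\ge a+1-b$ for every $v$. Lemma 4.1 now gives $n(a+1-b)\le 2(a+1)-n+h-1$, contradicting (4.1). ∎

*Proof of the upper bounds in Theorems 1.2 and 1.3.* In each case we use induction on $n$. We apply Lemma 4.2 with $a$ and $b$ equal to the claimed values at $n$ and $n-1$.

**Case 1: $H=K_{2k+1}$.** At $n=2k$ the formula equals $\binom n2$, so the bound is trivial. Let $n\ge2k+1$ and use (2.1) with $N=n$. Then $a-b=n-p+1$ and $2a=n(n-p+3)-\lambda-2k$. So (4.1) becomes
$$\lambda>h+1-2k.\tag{4.2}$$
This holds because $h=2k+1$ and $\lambda\ge p\ge3$.

**Case 2: $H=K_{2k+2}^-$ with $k\ge2$.** At $n=2k+2$ the formula equals $\binom n2-2$, and any colouring with more colours contains a rainbow $K_n^-$. For $n\ge2k+3$ we must again check (4.2), which now reads $\lambda>3$. Either $p\ge4$, or $p=3$ and at least three parts have size three. In both cases $\lambda\ge4$.

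**Case 3: $H=K_{2k+2}$.** At $n=2k+1$ the formula equals $\binom n2$. Let $n\ge 2k+2$ and use (2.1) with $N=n-1$. Then $a-b=N-p+2$, and
$$n(a-b+2)=N(N-p+5)-p+4,\qquad 2a+h+1=N(N-p+5)-\lambda+3.$$
Since $\lambda\ge p$, inequality (4.1) holds. ∎

### 4.2 The extremal colouring for odd cliques

*Proof of uniqueness in Theorem 1.2(1).* We use induction on $n\ge2k$. Let $\mathscr G$ be a star-colouring of $K_n$ with $t_k(n)+n-k$ colours and no rainbow $K_{2k+1}$.

Suppose first that $n\le3k$. There are $\binom n2-(n-2k)$ colours, so at most $n-2k$ stars have more than one edge. Deleting fewer than $n-2k$ vertices cannot leave a rainbow clique. Hence there are exactly $n-2k$ such stars, and each has two edges. They are vertex-disjoint, since deleting a common vertex would deal with two of them at once. Pairing up the remaining vertices shows that $\mathscr G=\mathscr B_k(n)$.

Now let $n>3k$ and $p:=\lceil n/k\rceil$. Lemma 4.1 and (2.1) give $\sum_v\circledast(v)<n(n-p+2)$, so some $v$ has $\circledast(v)\le n-p+1$. The upper bound for $n-1$ forces equality and shows that $\mathscr G-v$ is extremal. Thus $\mathscr G-v=\mathscr B_k(n-1)$, with parts $V_1,\dots,V_k$ of size at least $p-1\ge3$.

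Form a set $R$ by choosing one neighbour of $v$ in each star centred at $v$. The edges from $v$ to $R$ have distinct colours, none of which occurs in $\mathscr G-v$. So $R$ spans no rainbow $K_{2k}$, and it meets some part, say $V_1$, at most once. As $|R|=n-p+1$, we get $|V_1|=p-1$ and $R=\{x\}\cup V_2\cup\dots\cup V_k$ for some $x\in V_1$.

Each edge $vw$ with $w\notin V_1$ is a single-edge star. Otherwise its star would contain a vertex of $V_1\setminus\{x\}$, and choosing that vertex instead of $w$ would make $R$ meet every part at least twice.

Put $V_1':=V_1\cup\{v\}$. An edge between two of the parts $V_1',V_2,\dots,V_k$ can now share its colour only in one way: it is $uw$ with $u\in V_1$, and it has the colour of $uv$. In that event $u\ne x$ and the triangle $uvx$ is rainbow. Adding two vertices other than $w$ from each of $V_2,\dots,V_k$ gives a rainbow $K_{2k+1}$, a contradiction.

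So every edge between parts has a colour of its own. Any rainbow triangle in $V_1'$ would then extend to a rainbow $K_{2k+1}$. Hence $V_1'$ is lexical and $\mathscr G=\mathscr B_k(n)$. ∎

## 5 $K_5^-$: proof of Theorem 1.4

### 5.1 Proof ideas

We first find a rainbow graph $L$ which carries almost all the colours and has few $4$-cycles. Erdős and Simonovits [8] showed that $\mathrm{ex}(n,\{C_4,C_5\})=(1+o(1))(n/2)^{3/2}$, but our $L$ may contain many $5$-cycles. What we do know is how the diagonals of these cycles are oriented. We show that this is incompatible with $L$ having too many edges.

Looking for a triangle in a cluster graph follows Allen, Keevash, Sudakov and Verstraëte [2]. Counting $5$-cycles in graphs with few $4$-cycles was developed by Conlon, Fox, Sudakov and Zhao [5]. We need a count with signs, which we derive from a spectral regularity argument in the style of [10, 14, 15].

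### 5.2 Proof of Theorem 1.4

Given a tournament, put $\sigma(u,v)=1$ if $u\to v$, put $\sigma(u,v)=-1$ if $v\to u$, and put $\sigma(u,u)=0$. We consider the following properties of an $n$-vertex graph $L$, where $C$ is a constant and indices are taken modulo $5$.

- **(L1)** $\Delta(L)\le C\sqrt n$, and any two vertices have at most $C$ common neighbours.
- **(L2)** At most $Cn^{3/2}$ pairs of vertices have more than one common neighbour.
- **(L3)** There is a tournament on $V(L)$ such that all but $Cn^2$ closed walks $v_1\dots v_5$ in $L$ satisfy $\sum_{i=1}^5\sigma(v_i,v_{i+2})\,\sigma(v_i,v_{i-2})=3$.

In this section $n\to\infty$ along a sequence, and implicit constants may depend on all fixed parameters. Let $A$ be the adjacency matrix of $L$. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Property (L1) gives
$$\operatorname{tr}A^4=\|A^2\|_F^2\le 2C^2n^2.\tag{5.1}$$

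A pair $(U,W)$ of vertex sets of size $\Omega(n)$, not necessarily disjoint, is *$\eta$-uniform* if, for some $d=\Omega(n^{-1/2})$,
$$A[U,W]=dJ+E+N,\qquad \|E\|_F\le\eta d\sqrt{|U||W|},\qquad\|N\|=o(\sqrt n).$$
Here $J$ is the all-ones matrix. An *$\eta$-uniform triple* is a triple $X,Y,Z$ for which $(X,Y)$, $(Y,Z)$ and $(Z,X)$ are $\eta$-uniform.

**Lemma 5.1.** For every $\gamma>0$ there is $C$ such that the following holds for large $n$. If a star-colouring of $K_n$ has $s$ colours and no rainbow $K_5^-$, then some $n$-vertex graph $L$ with $e(L)\ge s-\gamma n^{3/2}$ satisfies (L1)–(L3).

**Lemma 5.2.** Let $\gamma,\eta>0$. If $L$ satisfies (L1), (L2) and $e(L)\ge(1+\gamma)(n/2)^{3/2}$, then, along a subsequence, $L$ has an $\eta$-uniform triple.

**Lemma 5.3.** There is an absolute constant $\eta>0$ such that, if $L$ satisfies (L1) and has an $\eta$-uniform triple, then (L3) fails for large $n$.

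*Proof of Theorem 1.4 using Lemmas 5.1–5.3.* The lower bound is in Section 3.2. If the upper bound fails, then for some $\gamma>0$ and infinitely many $n$ we have $\mathrm{ar}^\star(n,K_5^-)\ge(1+\gamma)(n/2)^{3/2}+\gamma n^{3/2}$. Lemma 5.1 gives graphs satisfying (L1)–(L3) with at least $(1+\gamma)(n/2)^{3/2}$ edges. This contradicts Lemmas 5.2 and 5.3. ∎

### 5.3 Proof of Lemma 5.1

Orient the colouring. By Theorem 1.1(2), there is $C_0$ with $\mathrm{ar}^\star(N,K_5^-)\le C_0N^{3/2}$ for all $N$. Let $m$ be a large constant. Call a star *small* if it has at most $m$ edges, and *large* otherwise.

Choose a set $S$ by including each vertex independently with probability $1/m$. A given large star has an edge inside $S$ with probability at least $1/(2m)$. The expected number of colours inside $S$ is at most
$$C_0\,\mathbb E|S|^{3/2}\le C_0(\mathbb E|S|^2)^{3/4}\le2C_0(n/m)^{3/2}.$$
So there are at most $4C_0n^{3/2}/\sqrt m$ large stars. Fix $m$ so that this is at most $\gamma n^{3/2}/3$.

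Let $L_0$ consist of one edge from each small star, so $L_0$ is rainbow. Call two vertices *close* if they lie in a common small star. There are $O(n^{3/2})$ close pairs.

**Claim 5.4.** Any two vertices have fewer than $t:=12m+4$ common neighbours in $L_0$.

*Proof of claim.* Suppose that $u,v$ have $t$ common neighbours. At most one of them is joined to $u$ or $v$ in the colour of $uv$. Let $Y$ consist of $3(4m+1)$ of the others. The $2|Y|$ colours between $\{u,v\}$ and $Y$ appear on at most $2m|Y|$ edges inside $Y$. By Turán's theorem, some triangle in $Y$ avoids these colours. It is not monochromatic, so it contains a rainbow path with two edges. Together with $u$ and $v$, this path gives a rainbow $K_5^-$. ∎

It follows that $\sum_v\deg_{L_0}(v)^2\le tn^2$. Obtain $L$ from $L_0$ by deleting two kinds of edges.

- Delete all edges at vertices of degree more than $3t\sqrt n/\gamma$. There are at most $\gamma n^{3/2}/3$ of these.
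- Delete $uv$ whenever $v$ has fewer than $3m+4$ outneighbours in $N_{L_0}(u)$. For each $u$ there are at most $2(3m+4)$ such $v$, since they span a tournament. So this removes $O(n)$ edges.

Then $e(L)\ge s-\gamma n^{3/2}$ and (L1) holds.

**Claim 5.5.** Every $4$-cycle in $L$ has a diagonal whose ends are close.

*Proof of claim.* Suppose that $v_1v_2v_3v_4$ does not, and label it so that $v_1\to v_3$ and $v_2\to v_4$. The stars of $v_2v_3$, $v_3v_4$ and $v_4v_1$ cover at most $3m+3$ vertices. So some $z\in N_{L_0}(v_1)$ with $v_4\to z$ lies in none of them.

The four cycle edges and $v_1z$ belong to $L_0$, so they have five distinct colours. The edges $v_1v_3$, $v_2v_4$, $v_4z$ and $v_3z$ have distinct tails, and hence distinct colours. We check that none of them repeats one of the five.

- The edges $v_1v_3$ and $v_2v_4$ lie in large stars.
- The star of $v_4z$ is centred at $v_4$. By the choice of $z$, it contains neither $v_3v_4$ nor $v_4v_1$.
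- The star of $v_3z$ contains neither $v_2v_3$ nor $v_3v_4$, by the choice of $z$. It does not contain $v_1z$, because $v_1$ and $v_3$ are not close.

These nine edges form a rainbow $K_5^-$, a contradiction. ∎

By the two claims, $L$ has $O(n^{3/2})$ four-cycles, which gives (L2).

It remains to prove (L3). A closed walk of length five with a repeated vertex consists of a triangle and an edge meeting it. Since $L$ has $O(n^{3/2})$ triangles, there are $O(n^2)$ such walks. There are also only $O(n^2)$ five-cycles in which $v_1$ and $v_3$ are close: given this pair, there are at most $t$, $O(\sqrt n)$ and $t$ choices for $v_2$, $v_4$ and $v_5$ in turn.

Consider any $5$-cycle with no close diagonal. Its diagonals lie in large stars and form an oriented $5$-cycle. If this has at most one source, then some four diagonals have distinct tails, and we get a rainbow $K_5^-$. So it has two sources, two sinks and one other vertex. The sum in (L3) is therefore $4-1=3$. ∎

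### 5.4 Proof of Lemma 5.2

For a vertex partition $\mathcal P$, let $\Pi$ be the orthogonal projection onto the vectors that are constant on each class, and put $A_{\mathcal P}:=\Pi A\Pi$. On a pair of classes $U\times W$, the entries of $A_{\mathcal P}$ equal $d(U,W):=e(U,W)/(|U||W|)$, where $e(U,W)$ counts ordered adjacent pairs. If $\mathcal P$ has $O(1)$ classes, then (L1) and (L2) give
$$\|A_{\mathcal P}\|_F^2\le\|A\Pi\|_F^2=\sum_{U\in\mathcal P}\frac1{|U|}\sum_{u,u'\in U}(A^2)_{uu'}\le\sum_{U\in\mathcal P}\Big(C\sqrt n+|U|+C\min\Big\{|U|,\frac{2Cn^{3/2}}{|U|}\Big\}\Big)=(1+o(1))n.\tag{5.2}$$

**Claim 5.6.** For each fixed $\varepsilon>0$ there is a partition with $O(1)$ classes such that every refinement $\mathcal P$ satisfies $\|A-A_{\mathcal P}\|\le\varepsilon\sqrt n$.

*Proof of claim.* Write $A=\sum_i\mu_if_if_i^{T}$ with the $f_i$ orthonormal. Let $A'$ be the sum of the terms with $|\mu_i|\ge\varepsilon\sqrt n/4$. By (5.1) there are $O(1)$ such terms. For each of them, $A^2f_i=\mu_i^2f_i$ and (L1) give
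$$(\mu_i^2-C\sqrt n)\,|f_i(v)|\le C\sum_u|f_i(u)|\le C\sqrt n,$$
so all entries of $f_i$ are $O(n^{-1/2})$.

Hence, for any fixed $\xi>0$, there is a partition with $O(1)$ classes on each of which every such $f_i$ varies by at most $\xi n^{-1/2}$. For any refinement, $\|f_i-\Pi f_i\|\le\xi$. Since $|\mu_i|\le C\sqrt n$, a small enough $\xi$ ensures that $\|A'-\Pi A'\Pi\|\le\varepsilon\sqrt n/2$. The claim follows, as $\|A-A'\|\le\varepsilon\sqrt n/4$. ∎

Taking common refinements gives successively finer partitions $\mathcal P_1,\mathcal P_2,\dots$. For each fixed $j$, the partition $\mathcal P_j$ has $O(1)$ classes and $\|A-A_{\mathcal P_j}\|\le\sqrt n/j$ for large $n$. Pass to a subsequence on which $\|A_{\mathcal P_j}\|_F^2/n$ converges for every $j$. For $j'\ge j$ we have
$$\|A_{\mathcal P_{j'}}-A_{\mathcal P_j}\|_F^2=\|A_{\mathcal P_{j'}}\|_F^2-\|A_{\mathcal P_j}\|_F^2.$$
So the limits are non-decreasing in $j$, and they are at most $1$ by (5.2).

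Let $\delta>0$ be small in terms of $\gamma$ and $C$. Fix $j$ whose limit is within $(\delta\eta)^2/2$ of the supremum, and let $j'$ tend to infinity slowly enough with $n$. With $\mathcal P:=\mathcal P_j$, $E:=A_{\mathcal P_{j'}}-A_{\mathcal P}$ and $N:=A-A_{\mathcal P_{j'}}$, we obtain
$$A=A_{\mathcal P}+E+N,\qquad\|E\|_F\le\delta\eta\sqrt n,\qquad\|N\|=o(\sqrt n).$$

Call an ordered pair $(U,W)$ of classes *good* if
$$d(U,W)\ge\frac{\delta}{\sqrt n},\qquad |U|,|W|\ge\frac{\delta n}{|\mathcal P|},\qquad\|E[U,W]\|_F\le\eta\,d(U,W)\sqrt{|U||W|}.$$
Goodness is symmetric, and good pairs are $\eta$-uniform.

The sum of $e(U,W)$ over the pairs failing the first condition is at most $\delta n^{3/2}$. For the second condition it is at most $2C\delta n^{3/2}$. For the third it is at most
$$\eta^{-1}\sum_{U,W}\|E[U,W]\|_F\sqrt{|U||W|}\le\eta^{-1}\|E\|_F\,n\le\delta n^{3/2}.$$
By the choice of $\delta$ and the Cauchy–Schwarz inequality,
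$$\Big(1+\frac\gamma2\Big)\frac{n^{3/2}}{\sqrt2}\le\sum_{\text{good}}d(U,W)|U||W|\le\|A_{\mathcal P}\|_F\Big(\sum_{\text{good}}|U||W|\Big)^{1/2}.$$
Now (5.2) gives $\sum_{\text{good}}|U||W|\ge(1+\gamma/2)n^2/2$ for large $n$.

Join two distinct vertices if their classes form a good pair. The resulting graph has more than $n^2/4$ edges, so it contains a triangle by Mantel's theorem. The classes of its three vertices form the required triple. ∎

### 5.5 Proof of Lemma 5.3

Write $x\lesssim y$ if $x\le y+c\eta$ for large $n$, where $c$ is an absolute constant. Write $x\approx y$ if $x\lesssim y\lesssim x$.

Give each vertex set the uniform probability measure, and regard a function on $U\times W$ as the kernel of an operator $L^2(W)\to L^2(U)$. Products and traces are thus defined by averaging. The operator and Hilbert–Schmidt norms $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$ are the matrix norms $\|\cdot\|$ and $\|\cdot\|_F$ divided by $\sqrt{|U||W|}$. We use the standard inequalities
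$$\|PQ\|_{\rm HS}\le\|P\|_{\rm op}\|Q\|_{\rm HS},\qquad\|PQ\|_{\rm HS}\le\|P\|_{\rm HS}\|Q\|_{\rm op},\qquad|\operatorname{tr}PQ|\le\|P\|_{\rm HS}\|Q\|_{\rm HS}.$$

For each pair $(U,W)$ of the triple $X,Y,Z$, put $M_{UW}:=A[U,W]/d$, and let $M_{WU}$ be its transpose. After rescaling $E$ and $N$, each of these kernels has the form
$$M=\mathbf 1+E+N,\qquad\|E\|_{\rm HS}\le\eta,\qquad\|N\|_{\rm op}=o(1),$$
where $\mathbf 1$ is the constant kernel. Products of consecutive kernels have three properties.

- **(a)** A product $P$ of at most three kernels has $\|P-\mathbf 1\|_{\rm op}\approx0$.
- **(b)** A product of two kernels has Hilbert–Schmidt norm $O(1)$. Indeed, its entries are at most $O(1)$ times those of $A^2$, so (5.1) applies.
- **(c)** A product $Q$ of four kernels has $\|Q\|_{\rm HS}\lesssim1$. Indeed, write $Q=MP$, so that $Q-\mathbf 1=NP+EP+\mathbf 1(P-\mathbf 1)$, and use (a) and (b).

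For sets $U,W,W'$ of the triple with $(U,W)$ and $(W,W')$ among its pairs, define a function on $U$ by
$$g_{UWW'}(u):=\mathbb E_{w\in W,\,w'\in W'}\,M_{UW}(u,w)M_{WW'}(w,w')\,\sigma(u,w').$$
Let $h_{UWW'}$ be the same expression without $\sigma$. Then
$$|g_{UWW'}|\le h_{UWW'}\qquad\text{and}\qquad\|h_{UWW'}-1\|_{L^2}\approx0,\tag{5.3}$$
the second by (a).

We first shrink $X$. By (5.3), at least half of the vertices of $X$ satisfy $|g_{XZY}|\le2$. So there is a subset of size at least $|X|/16$, and a number $\beta$, such that on this subset
$$|g_{XZY}-\beta|\le\tfrac14.\tag{5.4}$$
Replace $X$ by this subset and keep the same values of $d$. The values of $g_{XZY}$ are unchanged, and the new triple is $4\eta$-uniform. Thus (a)–(c) and (5.3) remain valid.

**Claim 5.7.** Each function $g=g_{UWU}$ satisfies $\mathbb Eg=0$ and $\mathbb E|g|\lesssim1/2$.

*Proof of claim.* The kernel $P:=M_{UW}M_{WU}$ is symmetric, positive semidefinite and pointwise non-negative. Since $\sigma$ is antisymmetric, $\mathbb Eg=0$. Choose $\phi:U\to\{\pm1\}$ with $\phi g=|g|$. Then
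$$\mathbb E|g|=\tfrac12\,\mathbb E\,P(u,u')\sigma(u,u')\big(\phi(u)-\phi(u')\big)\le\tfrac12\,\mathbb E\,P(u,u')\big(1-\phi(u)\phi(u')\big)\le\tfrac12\,\mathbb EP\approx\tfrac12.\qquad∎$$

Let $(U_1,\dots,U_5):=(X,Y,X,Y,Z)$ and $M_i:=M_{U_iU_{i+1}}$. With the $v_j\in U_j$ independent and uniform, put
$$q:=\mathbb E\prod_jM_j(v_j,v_{j+1}),\qquad q_i:=\mathbb E\Big[\sigma(v_i,v_{i+2})\sigma(v_i,v_{i-2})\prod_jM_j(v_j,v_{j+1})\Big].$$

**Claim 5.8.** We have $q\approx1$ and $q_i\approx\langle g_{U_iU_{i+1}U_{i+2}},\,g_{U_iU_{i-1}U_{i-2}}\rangle$ for each $i$.

*Proof of claim.* Define
$$G(u,w):=\sigma(u,w)(M_iM_{i+1})(u,w),\qquad G'(w,u):=\sigma(u,w)(M_{i+3}M_{i+4})(w,u).$$
Then $q_i=\operatorname{tr}(GM_{i+2}G')$. Split $M_{i+2}=\mathbf 1+E+N$. The term $\mathbf 1$ contributes the stated inner product. The term $N$ contributes $o(1)$, since $G$ and $G'$ have bounded Hilbert–Schmidt norm by (b). With $|E|$ denoting the pointwise absolute value, the term $E$ contributes at most
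$$\operatorname{tr}\big(|E|\,M_{i+3}M_{i+4}M_iM_{i+1}\big)\approx0$$
in absolute value, by (c). The same calculation without signs, together with (5.3), gives $q\approx1$. ∎

We now bound the five terms. By Claim 5.7 and (5.4),
$$q_1\approx\langle g_{XYX},\,g_{XZY}-\beta\rangle\le\tfrac14\,\mathbb E|g_{XYX}|\lesssim\tfrac18.$$
For $i=2,3,4$, one of the two functions in Claim 5.8 is $g_{XYX}$ or $g_{YXY}$. So Claim 5.7 and (5.3) give $q_i\lesssim1/2$. Also $q_5\lesssim1$ by (5.3). Therefore $\sum_iq_i\lesssim21/8$.

On the other hand, each closed walk has weight $O(n^{-5/2})$ in $q$. So (L3) would give $\sum_iq_i=3q+o(1)\approx3$. This is impossible when $\eta$ is small enough. ∎

## 6 Joins of graphs

To prove Theorem 1.5, we look for $F$ inside the inneighbourhood of a vertex. The next lemma shows that a dense graph cannot be sparse throughout every inneighbourhood.

**Lemma 6.1.** For every $\alpha>1$ there is $\varepsilon>0$ such that the following holds. Let a graph $D$ and a tournament have the same $n$ vertices, and let $C\ge1$. Suppose that $e(D[S])\le C|S|^\alpha$ whenever $S$ is contained in the inneighbourhood of a vertex. Then $e(D)\le2Cn^\alpha/\varepsilon$.

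*Proof.* Choose $0<\varepsilon<10^{-3}$ with $0.1^\alpha+0.9^\alpha+13\varepsilon<1$, and suppose that the conclusion fails. Pass to a bipartite subgraph with at least half of the edges, and then to a vertex set $S$ maximising $e(D[S])/|S|^\alpha$. The hypothesis is inherited. So we may assume that $D$ has parts $A,B$ and $m=\rho n^\alpha$ edges, where $\rho>C/\varepsilon$ and $e(D[S])\le\rho|S|^\alpha$ for all $S$.

Give each vertex the weight $w(v):=\deg_D(v)/m\le\varepsilon$, so that $w(A)=w(B)=1$. Let $I_z$ be the inneighbourhood of $z$, and let $O_z$ be its complement. Then $e(D[I_z])\le\varepsilon m$. Each pair of vertices is joined by exactly one arc, so for every set $S$,
$$\sum_{z\in S}w(z)\,w(I_z\cap S)\ge\tfrac12\,w(S)\big(w(S)-\varepsilon\big),\tag{6.1}$$
and the same holds with $O_z$ in place of $I_z$.

Counting degrees gives $e(D[O_z])-e(D[I_z])=(1-w(I_z))m$. Applying (6.1) to the whole vertex set, we obtain
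$$\sum_zw(z)\,e(D[O_z])\le3\varepsilon m.$$
Hence the vertices $z$ with $e(D[O_z])>12\varepsilon m$ have total weight at most $1/4$. By (6.1), the set of $z\in A$ with $w(I_z\cap A)<1/8$ has weight at most $1/4+\varepsilon$. So does the set of $z\in A$ with $w(O_z\cap A)<1/8$. Fix a vertex $z\in A$ outside these three sets.

Let $X:=(A\cap I_z)\cup(B\cap O_z)$, and let $Y$ be its complement. Every edge between $X$ and $Y$ lies inside $I_z$ or inside $O_z$, so there are at most $13\varepsilon m$ of them. Each of $X$ and $Y$ therefore spans at least $(1/8-13\varepsilon)m\ge m/10$ edges, and so has at least $n/10$ vertices. By convexity,
$$m\le\rho|X|^\alpha+\rho|Y|^\alpha+13\varepsilon m\le(0.1^\alpha+0.9^\alpha+13\varepsilon)m<m,$$
a contradiction. ∎

*Proof of Theorem 1.5.* Orient a star-colouring of $K_n$ with no rainbow $K_1+F$, and let $D$ contain one edge of each colour. Let $S$ lie in the inneighbourhood of a vertex $z$. The edges from $S$ to $z$ have distinct tails, and hence distinct colours. Remove from $D[S]$ the at most $|S|$ edges having one of these colours. A copy of $F$ in what remains would form a rainbow $K_1+F$ with $z$. Thus
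$$e(D[S])\le\mathrm{ex}(|S|,F)+|S|=O(|S|^\alpha),$$
and Lemma 6.1 gives $e(D)=O(n^\alpha)$. ∎

*Proof of Theorem 1.6.* By Theorem 1.2, the graphs $K_3$ and $K_5$ realise $r=1$ and $r=2$. For rational $1<r<2$, let $F$ be given by Theorem 2.2 with $\rho=1/(2-r)$. For a sufficiently large fixed $\ell$, Lemma 3.1 and Theorem 1.5 give $\mathrm{ar}^\star(n,K_1+F^\ell)=\Theta(n^r)$. ∎

## 7 Concluding remarks and open problems

### 7.1 Specific graphs

We have not classified the extremal colourings for even cliques. Already for $K_4$ there are many [11, Section 3.6]. For cliques minus an edge, Theorems 1.3 and 1.4 leave the larger odd orders open.

**Problem 7.1.** For $k\ge3$, determine $\mathrm{ar}^\star(n,K_{2k+1}^-)-t_{k-1}(n)$ asymptotically.

### 7.2 Growth rates

Theorem 1.6 does not decide whether an irrational number can be star realisable. The characterisation of graphs with linear star-anti-Ramsey number, asked for in [11], also remains open. Theorem 1.7 shows that edge arboricity does not provide it, and suggests the following question.

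**Problem 7.2.** How fast can $\mathrm{ar}^\star(n,H)$ grow when $H$ has edge arboricity two?
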